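\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}
\usepackage{mathtools}
\hideLIPIcs
\nolinenumbers
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}

\title{Compact Routing in Noisy Hyperbolic Networks}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Random network models}
\keywords{hyperbolic random graphs, compact routing, distance labeling, tree-covers}

\begin{document}
\maketitle

\begin{abstract}
Hyperbolic random graphs are a standard model of the internet, and they are known to admit routing with constant stretch and polylogarithmic memory. This guarantee is limited to temperature zero, where the geometry determines every edge. Real networks are noisy and correspond to positive temperatures.

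We prove that at every temperature $T<1$, polylogarithmic memory per vertex suffices to route between all connected pairs with a constant number of extra hops. This holds for geometric inhomogeneous random graphs of any fixed dimension. The range of temperatures is best possible: for $T\ge1$, distance labels and stateless fixed-port routing schemes of any constant stretch need polynomially many bits. We also determine how the optimal stretch diverges at the transition. For power-law exponent $\beta\in(2,3)$ and $T\to1$, it is $(2+o(1))\log\frac{1}{1-T}/\log\frac{1}{\beta-2}$.
\end{abstract}

\section{Introduction}

A router on the internet should forward messages along nearly shortest paths while knowing very little about the network. In general graphs these goals conflict, as constant stretch requires tables of polynomial size~\cite{PU}. A central question in the area is whether the structure of internet-like networks removes this conflict~\cite{KCFB}.

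The leading candidate for such a structure is an underlying hyperbolic geometry. In a \emph{hyperbolic random graph}~\cite{KPKVB}, the vertices are random points in a hyperbolic disk of radius $R$. Two vertices at hyperbolic distance $x$ are adjacent with probability $1/(1+e^{(x-R)/(2T)})$. The \emph{temperature} $T$ measures the amount of noise. At $T=0$ the edges are exactly the pairs at distance at most $R$, and the result is a \emph{strongly hyperbolic unit disk graph}. Bläsius, Friedrich, Katzmann, and Stephan~\cite{BFKS} introduced this class and used it to show that, at temperature zero, greedy routing with guaranteed delivery, stretch $3$, and $\Oh(\log^4n)$ bits per vertex is possible. They left the noisy setting open.

The noisy setting is the one that describes real networks. The hyperbolic map of the internet~\cite{BPK}, for example, has a temperature of about $0.7$. Noise also changes the problem substantially. For $1/2<T<1$, a sector with $\nu$ vertices emits about $\nu^{2-1/T}$ edges that are longer than the sector is wide, even if we only count edges between vertices of small expected degree. Each of these is a potential shortcut, none can be predicted from the coordinates, and a shortest path may combine several of them. We show that polylogarithmic memory still suffices to come within a constant number of hops of \emph{every} shortest path.

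We state our results for \emph{geometric inhomogeneous random graphs (GIRGs)}~\cite{BKL} of dimension $d$ and power-law exponent $\beta\in(2,3)$. They contain hyperbolic random graphs as a one-dimensional special case. Throughout, we write $\kappa=1/\log\frac{1}{\beta-2}$.

\begin{theorem}\label{thm:upper}
For all $d$, $\beta$, and $\varepsilon>0$ there is a constant $C$ such that the following holds for every $T\in[0,1)$. With high probability, a GIRG at temperature $T$ admits a greedy routing scheme that stores $\polylog(n)$ bits at each vertex, takes $\polylog(n)$ time per decision, and delivers messages between all connected pairs with additive stretch at most
\[
(2+\varepsilon)\,\kappa\log\frac{1}{1-T}+C .
\]
It also admits distance labels of $\polylog(n)$ bits with the same additive stretch.
\end{theorem}

The scheme is \emph{stateless}, meaning that a message carries only the address of its target. It is also \emph{fixed-port}, meaning that it works for every numbering of the edges at each vertex. For such schemes, and for arbitrary distance labels, both the range of temperatures and the leading term of the stretch are optimal.

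\begin{theorem}\label{thm:lower}
For all $\beta$ and $\varepsilon>0$ there is a constant $C$ such that, asymptotically almost surely, the following bounds hold for any distance labeling scheme and any stateless fixed-port routing scheme on a GIRG.
\begin{enumerate}
\item For $0<T<1$, multiplicative stretch at most $(2-\varepsilon)\kappa\log\frac1{1-T}-C$ requires $n^{\Omega(1)}$ bits.
\item For $T\ge1$, every constant multiplicative stretch requires $n^{\Omega(1)}$ bits, and $\polylog(n)$ bits do not suffice for multiplicative stretch $(2-\varepsilon)\kappa\log\log n$.
\item For every $T>0$, stretch $1$ requires $n^{(3-\beta)/2-o(1)}$ bits.
\end{enumerate}
\end{theorem}

Compact routing therefore has a phase transition at $T=1$, the temperature at which the clustering coefficient vanishes~\cite{KPKVB}. The expected degrees follow the same power law on both sides, so the geometry is what makes small tables possible. For comparison with the second item, typical distances in such power-law networks are $(2+o(1))\kappa\log\log n$~\cite{BKLavg,DMM}.

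\paragraph*{Related Concepts.}

Without noise, graphs of uniform disks in the hyperbolic plane have separators that can be covered by few cliques, provided that the disks are not too small~\cite{KB,BHKWW}. In this setting, a geometric cut is only crossed by edges close to it. At positive temperature a cut is crossed by polynomially many unrelated edges, and our proof uses neither separators nor planarity. At the other end, $T=\infty$ yields the Chung--Lu model~\cite{CL}, which has no geometry. Earlier work on routing in these models is discussed in \Cref{sec:history}.

\paragraph*{Contribution.}

To the best of our knowledge, no scheme with subpolynomial memory and constant stretch for all pairs was known at any positive temperature. The core of our proof is a structural theorem about shortest paths (\Cref{sec:structure}). Fix a vertex $s$ and a bound $W$ that is at least polylogarithmic, and consider the shortest paths from $s$ that only use vertices of weight (roughly, expected degree) at most $W$. We show that all of them lie in $\Oh(\log n)$ regions of diameter $\poly(W)$. From this we obtain a tree-cover with constant additive stretch, and with it the routing scheme (\Cref{sec:scheme}). The distance labels can even be computed without knowing the coordinates. The lower bounds are proved in \Cref{sec:lower}.

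Two limitations should be noted. The exponent of the logarithm in \Cref{thm:upper} depends on the parameters and is large. Moreover, \Cref{thm:lower} makes no claim about routing schemes that rewrite message headers or choose their own port numbers.

\section{Noisy Hyperbolic Networks}\label{sec:structure}

The ground space of a GIRG $G$ is the $d$-dimensional torus of volume $n$ with the maximum norm. Each of the $n$ vertices independently draws a uniform position and, independently of it, a \emph{weight} $w_v\ge1$. We require that $\Pr[w_v\ge w]=\Oh(w^{1-\beta})$ for all $w\ge1$ and that $\Pr[w_v\ge w]=\Omega(w^{1-\beta})$ for $1\le w\le n^{2/3}$. We write $\|u-v\|$ for the geometric distance of two vertices and call it the \emph{span} of the pair. Distances in graphs are counted in \emph{hops} and denoted by $\dist$. Given the positions and weights, the edges appear independently. The probability $p_{uv}$ of an edge depends on the positions and weights of its endpoints and satisfies
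\[
p_{uv}=\begin{cases}
\Theta\big(\min\{1,(w_uw_v/\|u-v\|^d)^{1/T}\}\big)&\text{if }0<T<1,\\[2pt]
\Theta\big(\min\{1,w_uw_v/(z_n\|u-v\|^{d/T})\}\big)&\text{if }1\le T\le\infty.
\end{cases}
\]
Here $z_n=\log n$ for $T=1$ and $z_n=n^{1-1/T}$ for $T>1$. This is the usual normalization that keeps the graph sparse at high temperatures~\cite{KPKVB}. For $T=0$ there are constants $0<c_1\le c_2$ with $p_{uv}=\Theta(1)$ if $\|u-v\|^d\le c_1w_uw_v$ and $p_{uv}=0$ if $\|u-v\|^d>c_2w_uw_v$. Hyperbolic random graphs with $T<1$ are GIRGs with $d=1$, where the position is the scaled angle and a vertex of radius $r$ has weight $e^{(R-r)/2}$~\cite{BKL}.

Logarithms are natural, and $n$ is large in terms of all parameters. An event holds \emph{asymptotically almost surely (a.a.s.)} if it has probability $1-o(1)$, and \emph{with high probability (w.h.p.)} if it has probability $1-n^{-\omega(1)}$. Our bounds of the latter kind are uniform, so we can intersect polynomially many such events.

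For the rest of this section, let $T<1$ and $\delta=1-T$. As $1+\delta\le1/T$, we have
\begin{equation}\label{eq:decay}
p_{uv}=\Oh\big((w_uw_v/\|u-v\|^d)^{1+\delta}\big).
\end{equation}
We fix $c\in(0,1]$ such that $\Pr[w_v\ge w]\ge cw^{1-\beta}$ for $1\le w\le n^{2/3}$, and such that $p_{uv}\ge c$ whenever $\|u-v\|^d\le cw_uw_v$. An edge that satisfies the last inequality is \emph{strong}. We also fix
\[
1<\gamma<\frac1{\beta-2}\qquad\text{and}\qquad B>\max\Big\{2,\frac{1}{1-\gamma(\beta-2)}\Big\}.
\]
We need to track how the stretch depends on $T$. Therefore, $\Oh$-terms that bound exponents or numbers of hops only hide dependencies on $d$, $\beta$, $\gamma$, and $B$. Other $\Oh$-terms and $\poly(\cdot)$ may depend on all constants.

In the proofs of this section, we let the number of vertices be Poisson distributed with mean $n$. Then disjoint regions induce independent subgraphs, and union bounds over vertices are justified by the Mecke formula. Exactly $n$ vertices occur with probability $\Theta(n^{-1/2})$, so statements that hold w.h.p.\ carry over to the original model.

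\subsection{Hierarchy}

We start with the familiar fact that a vertex of large weight quickly reaches much larger weights; see~\cite{CL,BKLavg}. We need a version that stays inside a given region. Let $\lambda$ be sufficiently large, and let $Q$ be an axis-parallel cube, possibly the whole torus, of volume $\nu\ge\lambda^{2B}$. Its \emph{hub} $h(Q)$ is its heaviest vertex, with ties broken by position. For integers $i\ge0$ let
\[
X_i=(\nu/c)^{\gamma^{-i}/2},
\]
so that $cX_0^2=\nu$ and $X_i=X_{i+1}^\gamma$. We call $i$ \emph{admissible} if $X_i\ge\lambda^B$. Note that $0$ is admissible.

\begin{lemma}\label{lem:climb}
With probability $1-\poly(\nu)e^{-\lambda}$, for every admissible $i$, every vertex in $Q$ of weight at least $X_i$ is joined to $h(Q)$ by a path of at most $i+2$ strong edges in $G[Q]$.
\end{lemma}
\begin{proof}
Let $i+1$ be admissible and let $u\in Q$ have weight at least $X_{i+1}$. Since $cX_iX_{i+1}\le\nu$, the points of $Q$ within geometric distance $(cX_iX_{i+1})^{1/d}$ of $u$ have volume at least $cX_iX_{i+1}$. Hence, the number of strong edges from $u$ to vertices in $Q$ of weight at least $X_i$ is Poisson distributed with mean at least
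\[
cX_iX_{i+1}\cdot cX_i^{1-\beta}\cdot c=c^3X_{i+1}^{1-\gamma(\beta-2)}\ge\lambda .
\]
Next, all edges between vertices in $Q$ of weight at least $X_0$ are strong. For two such vertices, the number of common neighbors of the same kind is Poisson distributed with mean at least $c^3\nu X_0^{1-\beta}=c^4X_0^{3-\beta}\ge\lambda$.

By a union bound, all these numbers are positive with the claimed probability. Then a vertex of weight at least $X_i$ reaches weight at least $X_0$ within $i$ hops. In this case $h(Q)$ has weight at least $X_0$ as well, and two more hops lead to it.
\end{proof}

For a weight bound $W$, we call a vertex \emph{light} if its weight is at most $W$. For $W,D\in[1,\infty]$, let $H_{W,D}$ be the spanning subgraph of $G$ that contains all strong edges and all edges of span at most $D$ between light vertices. Given the cube $Q$, we abbreviate $H=H_{W,D}[Q]$. We let $F$ be the subgraph of $H$ induced by the light vertices, let $B_F(b,r)$ be the set of vertices within $r$ hops of $b$ in $F$, and define the \emph{depth} of $b$ as
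\[
\eta(b)=\dist_H(b,h(Q))\in\{0,1,\dots,\infty\}.
\]
The next lemma shows that a ball is small if its radius is well below the depth of its center.

\begin{lemma}\label{lem:balls}
Let $M=\lceil\lambda^{3B\gamma}\rceil$. With probability $1-\poly(\nu)e^{-\lambda}$, for all light $b\in Q$ and all integers $i,r\ge0$ with $r\le\eta(b)-i-4$, we have $|B_F(b,r)|\le\max\{M,X_i^3\}$.
\end{lemma}
\begin{proof}
First, let $i$ be admissible. Tile $Q$ with congruent cubes of volume between $2^{-d}c$ and $c$. Every edge inside a tile is strong. Reveal the vertices in $Q$ of weight below $X_i$ and the edges among them. This determines the subgraph $F_i$ of $F$ induced by the weights below $X_i$. Except with probability $\Oh(\nu)e^{-\lambda}$, each tile contains at most $\lambda$ revealed vertices.

For every $b$ whose component in $F_i$ has at least $X_i^3$ vertices, let $S_b$ consist of the first $\lceil X_i^3\rceil$ vertices of a breadth-first search from $b$ in $F_i$. This set meets at least $X_i^3/\lambda$ tiles. Pick one of its vertices in each of them. The vertices of weight at least $X_i$ that lie in one of these tiles and are adjacent to the picked vertex have not been revealed. Their number is Poisson distributed with mean at least $2^{-d}c^3X_i^{4-\beta}/\lambda\ge\lambda$. So, with the claimed probability, every $S_b$ has a strong edge to a vertex in $Q$ of weight at least $X_i$, for all admissible $i$, and the conclusion of \Cref{lem:climb} holds.

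Now suppose that $|B_F(b,r)|\ge X_i^3$. Either this ball contains a vertex of weight at least $X_i$, or it is also a ball in $F_i$ and contains $S_b$. In both cases, a vertex of weight at least $X_i$ is within $r+1$ hops of $b$ in $H$. Thus $\eta(b)\le r+i+3$, which proves the claim for admissible $i$. For any other $i$, we apply it to the largest admissible index $I<i$, which satisfies $X_I^3=X_{I+1}^{3\gamma}<M$.
\end{proof}

We will apply these lemmas both globally, with $\lambda=\log^2n$, and locally, with much smaller $\lambda$. To record the global consequences, let $L=\lceil(\log n)^{8B\gamma}\rceil$.

\begin{corollary}\label{cor:global}
Each of the following holds w.h.p.
\begin{enumerate}
\item\label{it:hops} Every shortest path in $G$ has at most $L$ hops.
\item\label{it:hub} Given $w\ge L$, $a\ge1$, and a cube $Q$ of volume $\nu\in[L,w^a]$, every vertex in $Q$ of weight at least $w$ is joined to $h(Q)$ by at most $\log_\gamma a+3$ strong edges in $G[Q]$.
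\item\label{it:density} Every cube of side length $\rho\ge1$ contains $\Oh(\rho^d\log^2n)$ vertices.
\item\label{it:degree} Given $W\ge L$, the closed neighborhood of every light vertex contains at most $W^3$ light vertices.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\lambda=\log^2n$. For the first item, apply \Cref{lem:balls} to the whole torus with $W=D=\infty$, and pick $i=\Oh(\log\log n)$ with $X_i^3\le M$. If a shortest path has at least $M$ hops, then the balls of radius $M$ around its ends have more than $M$ vertices. Both ends then have depth below $M+i+4$, and the path has at most $2(M+i+4)\le L$ hops.

For the second item, let $i$ be minimal with $X_i\le w$. As $X_i\le\nu^{\gamma^{-i}}$, we have $i\le\log_\gamma a+1$. Moreover, $i=0$ or $X_i>w^{1/\gamma}\ge\lambda^B$. So $i$ is admissible and \Cref{lem:climb} applies.

The last two items are Poisson tail bounds. For the fourth, \eqref{eq:decay} shows that a light vertex has $\Oh(W^2)$ light neighbors in expectation, so it violates the bound with probability at most $e^{-W}$.
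\end{proof}

\subsection{Light Shortest Paths}

For a light vertex $s$, let $R_W(s)$ be the set of all vertices $t$ such that some shortest $s$-$t$-path of $G$ consists of light vertices. The remainder of the section is devoted to the following theorem.

\begin{theorem}\label{thm:structure}
There are exponents $\Lambda=\Oh(\delta^{-3})$ and $K=\Oh(\delta^{-1}\log(2/\delta))$ such that the following holds w.h.p.\ for any given $W\ge L^\Lambda$. For every light vertex $s$, the set $R_W(s)$ is covered by at most $3\log n$ geometric balls of radius $W^K$.
\end{theorem}

To see the difficulty, call an edge long if its span exceeds $D$. We would like to argue that only few vertices are reached without long edges, so that a long edge is rarely encountered. The geometry only tells us that these vertices lie in a region of diameter about $D$. For $T>1/2$ such a region emits many long edges, no matter how large we choose $D$. We therefore have to exploit that the paths are shortest. We show that raising $D$ to $W^k$ typically raises the number of reachable vertices only to $W^{\Oh(\log k)}$.

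Let $W\ge L$ and $D\in[W^2,\infty]$. A \emph{$(W,D)$-path} is a shortest path of $H_{W,D}$ that has at most $L$ hops and consists of light vertices. Strong edges between light vertices have span at most $W^2$, so all edges of such a path have span at most $D$. In particular, it stays within geometric distance $WD$ of its start. Let $Y_{W,D}(v)$ be the set of endpoints of the $(W,D)$-paths starting at $v$. Since $H_{W,D}$ grows with both parameters, we have the following property.
\begin{quote}
$(\star)$ For $W'\le W$ and $D'\le D$, a subpath of a $(W,D)$-path with weights at most $W'$ and spans at most $D'$ is a $(W',D')$-path.
\end{quote}

For the next two lemmas, fix a constant $k\ge2$, assume that $W^{k+2}\le n^{1/d}$, and let $D=W^k$. We partition the torus into congruent cubic \emph{cells} with side length in $[WD,2WD]$. For a cell $Q$, let $Q^+$ be the cube formed by $Q$ and the $3^d-1$ cells around it. Its volume is at most $W^{d(k+2)}$, and it contains all $(W,D)$-paths that start in $Q$.

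We call $Q$ \emph{good} if the conclusion of \Cref{lem:balls} holds for $Q^+$ with $\lambda=\log^2W$, and all closed neighborhoods in the corresponding graph $F$ have size at most $W^3$. Otherwise, $Q$ is \emph{bad}. This only depends on the vertices and edges inside $Q^+$, and $Q$ is bad with probability at most $\poly(W)e^{-\log^2W}=W^{-\omega(1)}$.

\begin{lemma}\label{lem:count}
There is a constant $A$, independent of $k$ and $T$, such that $|Y_{W,D}(a)|\le W^{A\log k}$ for every light vertex $a$ in a good cell.
\end{lemma}
\begin{proof}
Let $Q$ be the cell of $a$, and let $H$, $F$, $\eta$, $X_i$, and $M$ refer to $Q^+$. Note that $M=\polylog(W)$. Let $i_0$ be minimal with $X_{i_0}^3\le W$ and let $j=i_0+4=\Oh(\log k)$. Since $Q$ is good, all light $b\in Q^+$ and all integers $r,m\ge0$ satisfy
\begin{equation}\label{eq:ball}
r\le\eta(b)-j-m\quad\Longrightarrow\quad|B_F(b,r)|\le N_m\coloneqq\max\{M,W^{\gamma^{-m}}\}.
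\end{equation}
In particular, $N_0=W$ and $N_M=M$. This controls the beginning of a path. To control its end, we need a bound in the reverse direction. Borrowing a term from Thorup and Zwick~\cite{TZ}, we define the \emph{cluster} $C(v)$ of a vertex $v$ of $F$ as the set of all $b$ in its component of $F$ with $\dist_F(v,b)\le\eta(b)-j$. We claim that $|C(v)|\le W^{\Oh(1)}$.

As $\eta$ changes by at most $1$ along an edge, a shortest path in $F$ from $v$ to a vertex of $C(v)$ lies entirely in $C(v)$. Moreover, if $x\in C(v)$ and $\dist_F(v,x)=r$, then \eqref{eq:ball} yields
\begin{equation}\label{eq:half}
|B_F(x,\lfloor r/2\rfloor)|\le N_{\lceil r/2\rceil}.
\end{equation}
This ball contains more than $\lfloor r/2\rfloor$ vertices of a shortest path to $v$, so $r<2M$.

Let $r_1=2$ and $r_{t+1}=r_t+\lfloor r_t/2\rfloor\ge\frac43r_t$, and let $f_t=|C(v)\cap B_F(v,r_t)|$. Then $f_1\le W^6$. A vertex of $C(v)$ whose distance from $v$ is in $[r_t,r_{t+1}]$ lies in $B_F(x,\lfloor r_t/2\rfloor)$ for some $x\in C(v)$ at distance exactly $r_t$. By \eqref{eq:half}, we get $f_{t+1}\le f_tN_{\lceil r_t/2\rceil}$. After $\Oh(\log M)$ steps we have $r_t\ge2M$, and thus
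\[
|C(v)|\le W^6\cdot M^{\Oh(\log M)}\cdot W^{\sum_t\gamma^{-r_t/2}}\le W^{\Oh(1)}.
\]
Here we used that $M^{\Oh(\log M)}\le W$ and that the $r_t$ are distinct integers. This proves the claim.

Now consider a $(W,D)$-path $P$ from $a$ to some vertex $b$. It lies in $F$ and is a shortest path of $H$. If $\eta(a)=\infty$, then \eqref{eq:ball} leaves at most $W$ choices for $b$. Otherwise, $P$ has at most $\eta(a)+\eta(b)$ hops. We can thus split it into three possibly trivial parts with at most $\max\{0,\eta(a)-j\}$, $2j$, and $\max\{0,\eta(b)-j\}$ hops. By \eqref{eq:ball}, there are at most $W$ choices for the end of the first part. For each of them, there are at most $W^{6j}$ choices for the end $v$ of the second part. Finally, $b\in C(v)\cup\{v\}$. In total, there are $W^{\Oh(j)}$ choices for $b$.
\end{proof}

When $W$ is small, we cannot rule out bad cells. However, they do not accumulate. The important point in the next lemma is that the bound does not depend on $k'$.

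\begin{lemma}\label{lem:bad}
For every constant $k'$, w.h.p.\ every geometric ball of radius $W^{k'}$ contains at most $W^{d(k+2)}$ vertices that lie in bad cells.
\end{lemma}
\begin{proof}
Each cube $Q^+$ overlaps fewer than $5^d$ others. We can therefore color the cells with $5^d$ colors such that cells of the same color are bad independently. Consider the $\poly(W)$ cells within geometric distance $W^{k'}$ of a given cell. The probability that at least $\log n$ of them are bad and have a given color is at most $(\poly(W)\cdot W^{-\omega(1)})^{\log n}=n^{-\omega(1)}$. Hence, w.h.p.\ each ball meets at most $5^d\log n$ bad cells. By \Cref{cor:global}(\ref{it:density}), they contain $\Oh(W^{d(k+1)}\log^3n)\le W^{d(k+2)}$ vertices.
\end{proof}

\subsection{Long Edges}

We now add the edges of span larger than $D$. If the sets $Y_{W,D}(v)$ are small enough, then following these edges is a subcritical process.

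\begin{lemma}\label{lem:long}
Let $W\ge L$, $W^2\le D<\infty$, and $y\ge1$ with $yW^6\le D^\delta$. Call a light vertex $v$ \emph{small} if $|Y_{W,D}(v)|\le y$. W.h.p.\ every light vertex $v$ has a set $Z(v)$ of at most $3\log n$ small vertices with the following property. For all $D'\in[D,\infty]$, every $(W,D')$-path that starts at $v$ and consists of small vertices ends in $Y_{W,D}(z)$ for some $z\in Z(v)$.
\end{lemma}
\begin{proof}
Call a pair of light vertices \emph{long} if its span exceeds $D$. Reveal all positions and weights, and all pairs that are not long. This determines $H_{W,D}$ and with it the sets $Y_{W,D}(\cdot)$. The long pairs are still edges independently. Assume that \Cref{cor:global}(\ref{it:density}) holds. By \eqref{eq:decay}, the probabilities of the long pairs at a given vertex sum to at most
\[
\sum_{i\ge0}\Oh\bigg((2^iD)^d\log^2n\cdot\Big(\frac{W^2}{(2^iD)^d}\Big)^{1+\delta}\bigg)=\Oh\big(W^4D^{-\delta}\log^2n\big)\le W^5D^{-\delta}\le\frac1{yW}.
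\]

Let $Z'(v)$ be the smallest set that contains $v$ and that, for each of its small members $z$, contains both endpoints of every long edge incident to $Y_{W,D}(z)$. Let $Z(v)$ consist of the small members of $Z'(v)$. Cut a path as in the statement at its long edges. By $(\star)$, the pieces are $(W,D)$-paths. By induction, each piece starts in $Z(v)$, which proves the required property.

It remains to bound the size. Let $m=\lceil\log n\rceil$. We explore $Z'(v)$ by processing its members one at a time, and we stop after at most $2m$ of them. Processing a small member $z$ reveals, one by one, the unrevealed long pairs incident to $Y_{W,D}(z)$. Let $J$ be the number of edges found. If $|Z'(v)|>2m$, then we discover at least $2m$ vertices besides $v$, so $J\ge m$.

The probabilities of the revealed pairs always sum to at most $2m/W$. Revealing a pair with probability $p$ multiplies the conditional expectation of $W$ raised to the current number of edges by $1+p(W-1)\le e^{pW}$. The usual supermartingale argument thus gives $\Ex[W^J]\le e^{2m}$. Hence $\Pr[J\ge m]\le(e^2/W)^m=n^{-\omega(1)}$, and a union bound over $v$ finishes the proof.
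\end{proof}

Applying this lemma at two different scales removes the influence of the bad cells.

\begin{lemma}\label{lem:poly}
There is an exponent $\Lambda=\Oh(\delta^{-3})$ such that, given $L\le W\le n^{1/(d\Lambda)}$, w.h.p.\ we have $|Y_{W,D}(v)|\le W^\Lambda$ for all light $v$ and all $D\ge W^\Lambda$.
\end{lemma}
\begin{proof}
Choose $k\ge2$ with $A\log k+6\le\delta k$, which is possible with $k=\Oh(\delta^{-2})$. Let
\[
a=d(k+2)+k+5,\qquad\Lambda=(a+6)/\delta,\qquad D_1=W^k,\qquad D_2=W^\Lambda .
\]
We use the cells defined for $D_1$. We first apply \Cref{lem:long} with $D_1$ and $y=W^{A\log k}\le W^k$. By \Cref{lem:count}, all light vertices in good cells are small.

Fix a light vertex $v$. The $(W,D_2)$-paths from $v$ stay in the geometric ball of radius $W^{\Lambda+1}$ around $v$. Let $S$ consist of $v$, the light vertices of this ball that lie in bad cells, and their light neighbors. \Cref{lem:bad} and \Cref{cor:global}(\ref{it:degree}) give $|S|\le2W^{d(k+2)+3}$. Consider a $(W,D_2)$-path from $v$ and its last vertex in a bad cell, if there is one. We see that the path ends in $S$ or has a suffix that starts in $S$ and only visits good cells. Therefore,
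\[
|Y_{W,D_2}(v)|\le|S|\cdot(1+3\log n\cdot W^k)\le W^a .
\]
Now we apply \Cref{lem:long} with $D_2$ and $y=W^a$. We have just shown that w.h.p.\ all light vertices are small in this sense. Thus $|Y_{W,D}(v)|\le3\log n\cdot W^a\le W^\Lambda$ for all $D\ge D_2$.
\end{proof}

The exponent $\Lambda$ is too large for the tight bound on the stretch. We reduce it by using \Cref{lem:poly} only for much smaller weights.

\begin{proof}[Proof of \Cref{thm:structure}]
Take $\Lambda$ from \Cref{lem:poly}. We choose $K\ge4$ below. If $W^K\ge n^{1/d}$, then one ball covers the torus, so assume otherwise. Let $D=W^{K-2}$ and $W'=W^{1/\Lambda}\ge L$. By \Cref{lem:poly}, w.h.p.\ we have $|Y_{W',D}(v)|\le W$ for all $v$ of weight at most $W'$.

Consider the cells defined for $W$ and $D$. Each $(W,D)$-path $P$ lies in one of the cubes $Q^+$, whose volume is at most $W^{dK}=(W')^{dK\Lambda}$. By \Cref{cor:global}(\ref{it:hub}), any two vertices of weight above $W'$ in such a cube are joined by at most
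\[
j=\lceil2\log_\gamma(dK\Lambda)\rceil+6
\]
strong edges. As $P$ is a shortest path of $H_{W,D}$, its first and last vertex of weight above $W'$, if they exist, are at most $j$ hops apart. Thus $P$ consists of a prefix, at most $j+2$ further hops, and a suffix, where by $(\star)$ the prefix and the suffix are single vertices or $(W',D)$-paths. It follows that every light $v$ satisfies
\[
|Y_{W,D}(v)|\le W\cdot W^{3(j+2)}\cdot W=W^{3j+8}.
\]
Since $\log\Lambda=\Oh(\log(2/\delta))$, a sufficiently large constant multiple $K$ of $\delta^{-1}\log(2/\delta)$ satisfies $3j+14\le\delta(K-2)$. Then \Cref{lem:long} applies with $D$ and $y=W^{3j+8}$, and all light vertices are small.

By \Cref{cor:global}(\ref{it:hops}), a shortest path of $G$ that consists of light vertices is a $(W,\infty)$-path. Hence $R_W(s)\subseteq\bigcup_{z\in Z(s)}Y_{W,D}(z)$, and each $Y_{W,D}(z)$ lies within geometric distance $WD\le W^K$ of $z$.
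\end{proof}

\section{Routing}

In a \emph{stateless} routing scheme, every vertex has a table and an address. A fixed function maps the table of the current vertex and the address of the target to a \emph{port}, that is, to the number of an incident edge. A \emph{fixed-port} scheme has to provide tables and addresses for any given numbering of the edges at each vertex. A scheme is \emph{greedy} if every hop decreases the distance to the target with respect to some semi-metric. In a \emph{distance labeling scheme}, a fixed function maps the labels of two vertices to an upper bound on their distance. The \emph{size} of a scheme is the maximum number of bits in a table, address, or label.

A scheme has \emph{additive stretch} $\ell$ if, for all connected $s$ and $t$, the length of the route or the estimate is at most $\dist_G(s,t)+\ell$. It has \emph{multiplicative stretch} $\sigma$ if this value is at most $\sigma\cdot\dist_G(s,t)$. Additive stretch $\ell$ implies multiplicative stretch $\ell+1$, so \Cref{thm:upper,thm:lower} match for both notions.

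\subsection{Earlier Work on Internet-Like Networks}\label{sec:history}

\subparagraph{Schemes Based on Landmarks.}
Thorup and Zwick~\cite{TZ} achieve multiplicative stretch $3$ with $\tilde\Oh(\sqrt n)$ bits in general graphs. For Chung--Lu graphs, Chen, Sommer, Teng, and Wang~\cite{CSTW} reduce the exponent to $(\beta-2)/(2\beta-3)+\varepsilon$. Brady and Cowen~\cite{BC} give a scheme with additive stretch whose quality depends on two graph parameters, which they find to be small in experiments. Zhang, Yu, and Goel~\cite{ZYG} prove polynomial upper and lower bounds for distance labels in random graphs without geometry.

\subparagraph{Schemes Based on Geometry.}
Forwarding a message according to hyperbolic coordinates works very well on maps of the internet~\cite{BPK}. Bringmann, Keusch, Lengler, Maus, and Molla~\cite{BKLMM} explain this for GIRGs with $T<1$. For a fixed pair of vertices, their rule succeeds with constant probability and then a.a.s.\ has stretch $1+o(1)$, and backtracking ensures delivery. Chiu, Kaufmann, Lakis, and Schaller~\cite{CKLS} study the purely geometric rule in the same model. These results concern typical pairs, and every vertex has to know the coordinates of all its neighbors, of which there can be polynomially many. The scheme of Bläsius et al.~\cite{BFKS} handles all pairs with polylogarithmic memory, for $T=0$ and $d=1$.

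\subsection{A Routing Scheme for Temperatures Below One}\label{sec:scheme}

A \emph{tree-cover} with additive stretch $\ell$ and \emph{load} $k$ is a collection of subtrees of $G$ with two properties. Every vertex lies in at most $k$ trees, and every connected pair $s,t$ has distance at most $\dist_G(s,t)+\ell$ in one of them. We use the following reduction, applied to each component. It combines known labeling schemes for trees.

\begin{theorem}[{Bläsius et al.~\cite[Section 3.2]{BFKS}}]\label{thm:reduction}
A tree-cover with additive stretch $\ell$ and load $k$ yields distance labels and a greedy routing scheme with guaranteed delivery. Both have additive stretch $\ell$, size $\Oh(k(\log^2n+\log k))$, and query time $\Oh(k)$.
\end{theorem}

In that scheme, the current vertex compares its label with the label of the target, finds the common tree in which the two are closest, and takes one step in that tree. It is stateless and works with any given ports. So \Cref{thm:upper} follows from the next theorem.

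\begin{theorem}\label{thm:cover}
For all $d$, $\beta$, and $\varepsilon>0$ there is a constant $C$ such that, for every $T\in[0,1)$, w.h.p.\ a GIRG has a tree-cover with load $\polylog(n)$ and additive stretch $\ell\le(2+\varepsilon)\kappa\log\frac1{1-T}+C$. Given the graph, its positions, and its weights, the cover can be computed in polynomial time.
\end{theorem}
\begin{proof}
Choose $\gamma<1/(\beta-2)$ with $0<2/\log\gamma\le(2+\varepsilon/2)\kappa$, and take $\Lambda$ and $K$ from \Cref{thm:structure}. Let $W_0=L^\Lambda$ and $W_i=W_{i-1}^2$, and let $I\ge1$ be minimal with $W_I^K\ge n^{1/d}$. Note that $I=\Oh(\log\log n)$. The \emph{level} of a vertex $v$ is the smallest $i<I$ with $w_v\le W_i$, or $I$ if there is none.

For $1\le i<I$, partition the torus into congruent cubes with side length in $[W_i^K,2W_i^K]$, which we call \emph{$i$-cells}. The only $I$-cell is the whole torus. In both cases, the volume of an $i$-cell is between $L$ and $W_{i-1}^{3dK}$. W.h.p.\ \Cref{thm:structure} holds for $W_0,\dots,W_{I-1}$. Moreover, by \Cref{cor:global}(\ref{it:hub}), w.h.p.\ every vertex $u$ of level $i\ge1$ and its $i$-cell $Q$ satisfy
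\begin{equation}\label{eq:detour}
\dist_{G[Q]}(u,h(Q))\le j\coloneqq\lfloor\log_\gamma(3dK)\rfloor+3 .
\end{equation}

The cover has two kinds of trees. For every vertex $s$ of level $0$, we take a shortest-path tree of $G[R_{W_0}(s)]$ rooted at $s$. For every non-empty $i$-cell $Q$, let $U_Q$ consist of the vertices in $Q$ and, if $i<I$, of all vertices $s$ of level at most $i$ for which $R_{W_i}(s)$ meets $Q$. We take a shortest-path tree rooted at $h(Q)$ that spans the component of $h(Q)$ in $G[U_Q]$. The sets $R_W(s)$ can be found by comparing the distances in $G$ with those in the subgraph induced by the light vertices. So the construction takes polynomial time.

We first bound the load. A geometric ball of radius $W_i^K$ meets at most $3^d$ of the $i$-cells. By \Cref{thm:structure}, every vertex thus lies in $\Oh(\log n)$ of the sets $U_Q$ for each $i$. For the trees of the first kind, note that $t\in R_{W_0}(s)$ if and only if $s\in R_{W_0}(t)$. Hence $t$ lies in at most $|R_{W_0}(t)|$ of them. By \Cref{thm:structure} and \Cref{cor:global}(\ref{it:density}), this number is $\Oh(W_0^{dK}\log^3n)=\polylog(n)$.

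To bound the stretch, let $P$ be a shortest $s$-$t$-path in $G$, let $u$ be its heaviest vertex, and let $i$ be the level of $u$. If $i=0$, then $P$ lies in $R_{W_0}(s)$, and the tree rooted at $s$ preserves the distance. Otherwise, let $Q$ be the $i$-cell of $u$. Then $P$ lies in $U_Q$. This is trivial for $i=I$, and for $i<I$ it holds because $u\in R_{W_i}(x)$ for every vertex $x$ of $P$. With \eqref{eq:detour} we get
\begin{equation}\label{eq:root}
\dist_{G[U_Q]}(s,h(Q))+\dist_{G[U_Q]}(h(Q),t)\le\dist_G(s,t)+2j ,
\end{equation}
and the left-hand side bounds the distance of $s$ and $t$ in the tree of $Q$. Finally,
\[
\ell=2j\le2\log_\gamma\frac1\delta+2\log_\gamma\log\frac2\delta+\Oh(1)\le(2+\varepsilon)\kappa\log\frac1\delta+C.\qedhere
\]
\end{proof}

Real networks do not come with coordinates. For distance labels none are needed, since the roots of our trees form a \emph{hub labeling}, and the size of hub labelings can be approximated~\cite{CHKZ,BGGN}. We include the standard rounding argument, adapted to additive stretch.

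\begin{corollary}
In the setting of \Cref{thm:cover}, distance labels of size $\polylog(n)$ and additive stretch $\ell$ can be computed in randomized polynomial time from $G$ and $\ell$ alone.
\end{corollary}
\begin{proof}
For connected $s$ and $t$, let $A_{st}$ be the set of all $h$ with $\dist_G(s,h)+\dist_G(h,t)\le\dist_G(s,t)+\ell$. Introduce a variable $x_{vh}\in[0,1]$ for all connected $v$ and $h$. Minimize $\max_v\sum_hx_{vh}$ subject to $\sum_{h\in A_{st}}\min\{x_{sh},x_{th}\}\ge1$ for all connected $s$ and $t$. This is a linear program. By the above proof, in particular \eqref{eq:root}, it is feasible to set $x_{vh}=1$ exactly if $h$ is the root of a tree containing $v$. So the optimum is at most the load $k$.

Given an optimal solution, draw independent uniform thresholds $\theta_h\in[0,1]$. Let $v$ store $h$ and $\dist_G(v,h)$ if $\theta_h\le3x_{vh}\log n$. A pair $s,t$ shares no vertex of $A_{st}$ with probability at most $n^{-3}$. By a Chernoff bound, all labels have $\Oh(k\log n)$ entries with probability $1-\Oh(1/n)$. The decoder returns the smallest sum of the distances to a shared vertex.
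\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

Now let $T>0$ be arbitrary. The idea is to find a set of vertices that are typically far apart in $G$, but among which the noise creates many edges. A scheme of small stretch has to remember a constant amount of information about each of these edges.

Let $\log n\le w\le\sqrt n$, and let $S$ be the set of vertices with weight in $[w,C_0w]$. We choose the constant $C_0$ large enough that $\mu\coloneqq\Ex[|S|]=\Theta(nw^{1-\beta})$. Then a.a.s.\ $|S|=(1+o(1))\mu$. As $\|u-v\|^d\le n$, all pairs in $S$ satisfy $p_{uv}\ge q$, where
\[
q=\Theta\big((w^2/n)^{1/T}\big)\quad\text{for }T<1\qquad\text{and}\qquad q=\Theta\big(w^2/(n\log n)\big)\quad\text{for }T\ge1 .
\]
On the other hand, integrating over the position of $v$ shows, for every $T$, that
\begin{equation}\label{eq:marginal}
\Pr[u\text{ and }v\text{ are adjacent}\mid w_u,\,w_v,\text{ position of }u]=\Oh(w_uw_v/n).
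\end{equation}
For an integer $\sigma\ge1$, we say that $S$ is \emph{$\sigma$-scattered} if two fixed vertices $u\ne v$ satisfy $\Pr[\dist_G(u,v)\le\sigma\mid u,v\in S]=o(1)$. The first lemma is an instance of the truncated first moment method; see Dereich, Mönch, and Mörters~\cite{DMM}.

\begin{lemma}\label{lem:scattered}
Fix $\Gamma>1/(\beta-2)$ and let $a_j=(C_0w)^{\Gamma^j}$. If $k\ge1$ is an integer with $a_k\le n^{1/3}$, then $S$ is $2k$-scattered.
\end{lemma}
\begin{proof}
Since $3-\beta<1-1/\Gamma$, we have $a_j^{3-\beta}\le a_j/a_{j-1}$, and therefore
\begin{equation}\label{eq:telescope}
a_0\prod_{j=1}^ma_j^{3-\beta}\le a_m\qquad\text{for all }m\ge0.
\end{equation}
The weight $X$ of a vertex satisfies $\Ex[X^2\mathbf 1_{X\le a}]=\Oh(a^{3-\beta})$ and $\Ex[X\mathbf 1_{X>a}]=\Oh(a^{2-\beta})$. Given the weights, the probability that a sequence of distinct vertices forms a path is bounded by the product of the terms in \eqref{eq:marginal}. To see this, integrate over the positions from the last vertex to the first.

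Condition on $u,v\in S$. Call a path $v_0,\dots,v_m$ \emph{steep} if it starts at $u$ or $v$, avoids the other one, and satisfies $w_{v_j}\le a_j$ for $j<m$ and $w_{v_m}>a_m$. For some constant $C_1\ge1$, the expected number of steep paths is at most
\[
\sum_{m\ge1}C_1^m\,a_0\Big(\prod_{j=1}^{m-1}a_j^{3-\beta}\Big)a_m^{2-\beta}\le\sum_{m\ge1}C_1^m\,a_{m-1}^{1-\Gamma(\beta-2)}=o(1).
\]
If there is no steep path, then every $u$-$v$-path $v_0,\dots,v_m$ satisfies $w_{v_j}\le a_{\min\{j,m-j\}}$ for all $j$. By \eqref{eq:telescope}, the expected number of such paths with $m\le2k$ is at most $2kC_1^{2k}a_k^2/n$. This is $o(1)$, as $k=\Oh(\log\log n)$.
\end{proof}

The second lemma is a counting argument, in the spirit of the bounds in~\cite{ZYG}.

\begin{lemma}\label{lem:counting}
Suppose that $S$ is $\sigma$-scattered and $q\mu\to\infty$. Then a.a.s.\ a distance labeling scheme or a stateless fixed-port routing scheme needs size $\Omega(q\mu)$ to achieve multiplicative stretch $\sigma$ on $G$.
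\end{lemma}
\begin{proof}
Let $N=|S|$. We rule out size $b=\lfloor qN/20\rfloor$, starting with distance labels. By Markov's inequality, a.a.s.\ at most half of the pairs in $S$ have distance at most $\sigma$. In this case, valid labels give an estimate above $\sigma$ for at least half of the pairs in $S$, and none of these pairs is an edge. Now fix the positions and weights. There are at most $2^{(b+1)N}$ ways to assign labels to $S$. Each assignment determines the set of pairs with an estimate above $\sigma$. If that set contains at least half of the pairs, then it contains no edge with probability at most $e^{-qN(N-1)/4}$. The claim follows from $2^{(b+1)N}e^{-qN(N-1)/4}=o(1)$.

For routing, call an edge inside $S$ \emph{essential} if no other path of at most $\sigma$ hops joins its endpoints. Generate $G$ by drawing a uniform $U_{st}\in[0,1]$ for each pair and including the edge if $U_{st}\le p_{st}$. Call a pair in $S$ \emph{marked} if $U_{st}\le q$. Marked pairs are edges, and a.a.s.\ there are at least $qN^2/3$ of them. The existence of another short $s$-$t$-path does not depend on $U_{st}$. So the expected number of marked pairs that are not essential is $o(q\mu^2)$, and a.a.s.\ there are at least $qN^2/4$ essential edges.

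Fix such a graph and let $m_s$ be the number of essential edges at $s$. A successful stateless route never repeats a vertex. Hence, for an essential edge $\{s,t\}$, a message from $s$ to $t$ has to leave $s$ through that edge. Number the ports at each vertex independently and uniformly at random. A fixed assignment of tables and addresses to $S$ selects the correct port for all essential edges with probability at most
\[
\prod_{s\in S}\frac1{m_s!}\le\prod_{s\in S}2^{1-m_s}\le2^{N-qN^2/2}.
\]
There are at most $2^{2(b+1)N}$ assignments. So for some numbering, none of them works.
\end{proof}

It remains to choose $w$.

\begin{proof}[Proof of \Cref{thm:lower}]
Fix $\Gamma>1/(\beta-2)$ with $2/\log\Gamma>(2-\varepsilon)\kappa$. In each case we apply \Cref{lem:counting}.

For the first item, let $\zeta=1/T-1$, $\xi=2\zeta/(3-\beta)$, and $w=n^\xi$. If $C$ is large enough, the statement is void unless $T\ge1/2$ and $\xi\le1/(4\Gamma)$. Let $k=\lfloor\log_\Gamma(1/(4\xi))\rfloor\ge1$. Then $a_k=\Oh(n^{1/4})$, so $S$ is $2k$-scattered by \Cref{lem:scattered}. As $\zeta\le2(1-T)$, we have $2k\ge(2-\varepsilon)\kappa\log\frac1{1-T}-C$ for a constant $C$ that only depends on $\beta$ and $\varepsilon$. Moreover,
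\[
q\mu=\Omega\big(w^2n^{-1/T}\cdot nw^{1-\beta}\big)=\Omega\big(w^{3-\beta}n^{-\zeta}\big)=\Omega(n^\zeta).
\]

For the second item, we have $q\mu=\Omega(w^{3-\beta}/\log n)$. Given a constant stretch $\sigma$, we take $k=\lceil\sigma\rceil$ and $w=n^{1/(4\Gamma^k)}$. Then \Cref{lem:scattered} applies and $q\mu=n^{\Omega(1)}$. If we take $w=e^{(\log\log n)^2}$ instead, then $q\mu$ exceeds every power of $\log n$, and \Cref{lem:scattered} applies with $k=(1-o(1))\log_\Gamma\log n$. For this $k$, we have $2k\ge(2-\varepsilon)\kappa\log\log n$.

For the third item, let $w=\sqrt n/\log n$. Then $S$ is $1$-scattered by \eqref{eq:marginal}, and $q\mu=n^{(3-\beta)/2-o(1)}$.
\end{proof}

\end{document}
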